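# Pair condensation without single-particle condensation in the extended Bose-Hubbard model with density-induced tunneling at finite temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that density-induced tunneling (DIT) produces a pair condensate on the homogeneous simple cubic lattice. The Hamiltonian contains on-site and nearest-neighbor repulsion, ordinary hopping and DIT. It has no attraction, pair hopping or occupation cutoff. For an interval of nearest-neighbor repulsions, at low density and weak ordinary hopping, a positive fraction of the pairs is condensed while the one-particle density matrix decays exponentially. This holds in the thermodynamic limit, from zero up to an explicit positive temperature.

## I. Introduction

In an optical lattice, the rate at which an atom tunnels depends on the occupation of the two wells. This correction to the Bose-Hubbard (BH) model is called density-induced tunneling. Krzywicka and Polak [1] argued that at finite temperatures it creates a phase in which pairs condense and single particles do not (see also [2]). Their argument passes through quantum rotors, a Wick decoupling, a spin-1 truncation and mean-field theory. These steps are uncontrolled, so it leaves open whether a microscopic model with DIT has such a phase.

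Related models give numerical evidence. The closest is that of Schmidt, Dorier, Läuchli and Mila [3], who found a pair superfluid of hard-core bosons with correlated hopping and an added repulsion. Other studies use explicit pair hopping [4], or attraction with a three-body constraint [5]. Exact pair-condensate states are known at tuned points of models with pair hopping [6]. There are theorems on nematic phases of spin-1 magnets [7] and classical XY models [8]. We know of no proof of a pair-only phase for the BH model with DIT.

We give such a proof for the extended model [9], which retains the nearest-neighbor repulsion $V$. The required $V$ is of second order in the DIT amplitude. We also show that at $V=0$ and weak DIT the dilute pair gas is preempted by a dense state.

The long-distance part of the proof adapts the recent proof of condensation in the dilute hard-sphere gas [10]. From that work come the overlap formula for the Gibbs state, the resampling of a small group of paths, routes around bad regions, and the cancellation of normalizing factors away from encounters of two routes. Averaging over routes goes back to [11–13]. We prove these steps in the form needed. The theorem of [10] does not apply here, because the condensing objects are composite: they break, exchange constituents and might form larger clusters. The new ingredients are a stability inequality for DIT, a localization that keeps pairs intact, moment bounds for pair world lines, and a parity argument for single particles.

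Section II defines the model. Section III develops the energy and world-line estimates. Section IV states and proves the theorem, and Sec. V summarizes it.

## II. Model Hamiltonian

On the torus $(\mathbb Z/L\mathbb Z)^3$, with each bond counted once,

$$
H=\frac U2\sum_x n_x(n_x-1)+V\sum_{\langle xy\rangle}n_xn_y-\sum_{\langle xy\rangle}\Big[a_x^\dagger\big(t+T(n_x+n_y)\big)a_y+\text{h.c.}\Big]-\mu N. \tag{1}
$$

Here $T$ is the DIT amplitude, and $\langle\cdot\rangle$ denotes the Gibbs state at inverse temperature $\beta$, with partition function $Z$. We fix $U>12T>0$ and take

$$
V=\frac{24T^2}{U+2\delta}-2\delta,\qquad \mu=-\delta+\varepsilon,\qquad 0\le t\le\frac{\varepsilon}{24},\qquad \beta\ge\frac{\ln^2\varepsilon}{\varepsilon}. \tag{2}
$$

The parameter $\delta>0$ is small, so $V$ lies just below $24T^2/U$. At $t=0$, $2\delta$ is the binding energy of a pair. The small parameter $\varepsilon>0$ sets the density.

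Put $\lambda=(U+2\delta)/12T>1$ and

$$
D_{xy}=a_x(a_y-\lambda a_x),\qquad \mathcal E_x=\frac T\lambda\sum_{y\sim x}D_{xy}^\dagger D_{xy},\qquad d_x=n_x\Big(2-n_x-\sum_{y\sim x}n_y\Big).
$$

Expanding the squares and using $2T/\lambda=V+2\delta$ gives the exact identity

$$
H=\sum_xh_x,\qquad h_x=\mathcal E_x+\delta d_x-\varepsilon n_x-\frac t2\sum_{y\sim x}(a_x^\dagger a_y+\text{h.c.}). \tag{3}
$$

For a set $X$ we write $\mathcal E(X)=\sum_{x\in X}\mathcal E_x$, and similarly for other densities.

Auxiliary parameters are chosen in the order $\delta,K,\varrho,\eta,c_2,m$. Then $\varepsilon$ is taken small and $L$ large. Constants $c,C$ depend only on $U,T,\delta,K$ unless stated otherwise. The symbol $o(1)$ refers to $\varepsilon\to0$, uniformly in $t,\beta,L$.

## III. Method

### A. Local energy bounds

#### 1. Repulsion between pairs

A *pair position* is $p=(x,y)$ with $y=x$ or $y\sim x$. Set $A_p=a_xa_y$, and let $\phi(p)$ equal $1$ if $x=y$ and $\lambda$ otherwise. Two particles are *close* if their distance is at most 1. The number of close pairs in $X$ is $P(X)=\frac12\sum_{p\subset X}A_p^\dagger A_p$.

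**Lemma 1.** For every cube $\Gamma$ of side $\ell\ge2$,

$$
P(\Gamma)\,1\{N(\Gamma)\ge3\}\le C\ell^3\mathcal E(\Gamma), \tag{4}
$$

with $C$ uniform in small $\delta$.

*Proof.* We have

$$
(1-\lambda^2)a_x^2a_y=a_xD_{yx}+\lambda a_yD_{xy},\qquad \lambda a_x^3=a_x^2a_y-a_xD_{xy}.
$$

So every cubic monomial in $a_x,a_y$ is a combination of the operators $a_xD$ and $a_yD$. Summing squared norms in the sector $n_x+n_y=k\ge3$ gives

$$
k(k-1)(k-2)\le C(k-2)\big(D_{xy}^\dagger D_{xy}+D_{yx}^\dagger D_{yx}\big).
$$

Hence $\sum_{x\in\Gamma}n_x(n_x-1)1\{n_x\ge3\}\le C\mathcal E(\Gamma)$.

Fix a vector $\psi$ and an occupation configuration $\gamma$ with a particle at some $w\in\Gamma$. Put $f(p)=(A_p\psi)(\gamma)/\phi(p)$. Then $f(x,y)=f(y,x)$ and $f(x,y)-f(x,x)=(D_{xy}\psi)(\gamma)/\lambda$. In a three-dimensional cube, the squared oscillation of a function is at most $C$ times its Dirichlet form. This follows from the cosine expansion, since $\ell^{-3}\sum_{k\ne0}|k|^{-2}\le C$. Therefore

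$$
|f(p)|^2\le2|f(w,w)|^2+C\sum_{x\sim y\text{ in }\Gamma}|(D_{xy}\psi)(\gamma)|^2 .
$$

Sum over $p\subset\Gamma$ and over all such $\gamma$. The terms $|f(w,w)|^2$ involve at least three particles at $w$, so the first paragraph bounds them. ∎

A close pair is *isolated* if no third particle lies within distance 3 of it. All other particles are *defective*. Let $Q_x=n_x^2$ if $x$ holds defective particles, and $Q_x=0$ otherwise. Then $P(X)\le N(X)+CQ(X)$.

Let $l_x$ indicate a single particle at $x$ with empty neighbors, and let $\Gamma_x$ be the cube of radius 10 about $x$. On an isolated pair $d_x=0$, and $d_x=1$ when $l_x=1$. At any other occupied site, both $Q_x$ and $|d_x|$ are at most $CP(\Gamma_x)1\{N(\Gamma_x)\ge3\}$. Thus

$$
Q_x\le l_x+C\mathcal E(\Gamma_x),\qquad d_x\ge l_x-C\mathcal E(\Gamma_x).
$$

Fix $\delta$ small enough. If $\Gamma'$ is a cube $\Gamma$ enlarged by 10, then

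$$
(\mathcal E+\delta d)(\Gamma)\ge c(\mathcal E+Q)(\Gamma)-C\mathcal E(\Gamma'\setminus\Gamma). \tag{5}
$$

In particular, the Gibbs state exists.

#### 2. Density in perturbed Gibbs states

Put

$$
\xi=\lceil\varepsilon^{-1/2}\rceil,\qquad R=K\xi,\qquad M=\varepsilon R^3,
$$

where $K$ is a large multiple of 4. As $\varepsilon\to0$, we have $M\to\infty$ and $\varepsilon M\to0$. Call $W_0=\sum_x(u_xn_x+u_x'Q_x)$ *admissible* if $|u_x|\le\varepsilon/2$ and $0\le u'_x\le u_0$, where $u_0$ is a small constant.

**Lemma 2.** For $K$ large, the Gibbs state $\langle\cdot\rangle'$ of $H-W_0$ satisfies

$$
c_0M\le\langle N(B)\rangle'\le CM,\qquad\langle Q(B)\rangle'\le C\varepsilon M \tag{6}
$$

for every admissible $W_0$ and every cube $B$ of side $R$.

*Proof.* Constants in this proof do not depend on $K$. Let $h'_x=h_x-u_xn_x-u'_xQ_x$ and $\Theta(X)=\langle(\mathcal E+Q+\varepsilon N)(X)\rangle'$. Let $B^\circ$ be the cube of side $R/2$ concentric with $B$.

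There are $cK$ disjoint cubic shells of thickness $4\xi$ in $B\setminus B^\circ$. Choose one, $\Delta$, with $\Theta(\Delta)\le C\Theta(B)/K$. Let $\Gamma_j$ be the cube enclosed by $\Delta$, enlarged by $j\xi$.

*Removal.* Choose $\chi(p)\in[0,1]$ that vanishes on pairs meeting $\Gamma_2$, equals 1 on pairs outside $\Gamma_3$, and has gradient at most $C/\xi$. From a configuration $\alpha$, remove all defective particles in $\Gamma_2$. Remove each isolated pair $p$ independently with probability $1-\chi(p)^2$.

Let $k(\alpha,\zeta)^2$ be the probability that the removed configuration is $\zeta$. The operators $K_\zeta|\alpha\rangle=k(\alpha,\zeta)|\alpha-\zeta\rangle$ define a quantum channel that empties $\Gamma_2$.

Only terms $h'_x$ within distance 20 of $\Gamma_3$ change in expectation. We claim that those outside $\Gamma_1$ contribute $O(\Theta(\Delta))$, both before and after removal. For all terms except $\mathcal E_x$, this follows because removal cannot increase $n_x$ or $Q_x$.

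For $\mathcal E_x$, write $\sum_\zeta\|D_{xy}K_\zeta\psi\|^2$ as a sum over the spectator configuration $\gamma$ before removal. If $\gamma$ has no particle within distance 6 of $x$, the annihilated pair is isolated and does not affect the removal of $\gamma$. The sum over $\zeta$ is then

$$
\big|\chi(x,y)(A_{(x,y)}\psi)(\gamma)-\lambda\chi(x,x)(A_{(x,x)}\psi)(\gamma)\big|^2\le2|(D_{xy}\psi)(\gamma)|^2+C\varepsilon|(A_{(x,x)}\psi)(\gamma)|^2 .
$$

The last term sums to at most $C\varepsilon\langle\psi,n_x\psi\rangle$. For the other $\gamma$, bound the two parts of $D_{xy}$ separately. Removal only decreases the bosonic matrix elements, so Lemma 1 bounds the total by $C\langle\psi,\mathcal E(\Gamma_x)\psi\rangle$. This proves the claim.

By subadditivity, the channel lowers the entropy by at most the Shannon entropy of $\zeta$. Comparison with independent geometric variables of ratio $\varepsilon$ bounds this by $|\ln\varepsilon|\langle N(B)\rangle'+2M$.

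*Refilling.* Take $f(p)\in[0,1]$ supported in $B^\circ$, with gradient at most $C/R$ and equal to 1 on a fixed fraction of $B^\circ$. Define a vector $\Psi$, supported on configurations of isolated pairs, by

$$
(A_p\Psi)(\gamma)=\sqrt{\rho_0}\,f(p)\phi(p)\Psi(\gamma)\,1\{\operatorname{dist}(p,\gamma)>3\}.
$$

In this state $Q=d=0$, and each site is occupied with probability at most $C\rho_0$. It follows that $\langle\mathcal E_x\rangle_\Psi\le C\rho_0(R^{-2}+\rho_0)$ and $\langle N\rangle_\Psi\ge c\rho_0R^3$. The $t$ term is nonpositive. With $\rho_0$ a small multiple of $\varepsilon$ and $K$ large, the energy is at most $-c\varepsilon M$.

Insert $\Psi$ into the emptied cube. The Gibbs variational principle and (2) give

$$
\langle h'(\Gamma_1)\rangle'\le-c\varepsilon M+\big(C/K+o(1)\big)\Theta(B). \tag{7}
$$

*Comparison.* By (5),

$$
\langle h'(\Gamma_1)\rangle'\ge c\langle(\mathcal E+Q)(\Gamma_1)\rangle'-2\varepsilon\langle N(\Gamma_1)\rangle'-C\Theta(\Delta). \tag{8}
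$$

Cover $\Gamma_1$ by subcubes of side $\ell$, with bounded overlap, so that every bond lies in one of them. Each subcube contains at most $1+P\,1\{N\ge3\}$ close pairs. Lemma 1 therefore gives

$$
N(\Gamma_1)\le Q(\Gamma_1)+N(\Delta)+CR^3\ell^{-3}+C\ell^3\mathcal E(\Gamma_1).
$$

Take $\ell^3$ to be a small multiple of $1/\varepsilon$. Then (7) and (8) yield

$$
c\,\Theta(B^\circ)\le C\varepsilon M+\big(C/K+o(1)\big)\Theta(B).
$$

Each $B$ is a union of eight cubes of side $R/2$. Maximizing over positions gives $\Theta(B)\le C\varepsilon M$ for large $K$. Inserting this into (7) and (8), and increasing $K$, gives $2\varepsilon\langle N(B)\rangle'\ge c\varepsilon M/2$. ∎

### B. World-line representation

#### 1. Jumps and faithful pairs

Expand $Z$ in labeled world lines on the time interval $[-\beta/2,\beta/2]$, with permuted endpoints [14]. A jump across a bond is either *free*, with weight $t$, or *assisted* by a specified other particle on that bond, with weight $T$. The mover and its helper are the *participants*.

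All weights are nonnegative and define a probability measure $\mathbb P$. The trace identities below can therefore be derived with a cutoff on $N$ and extended by monotone convergence.

A jump is *regular* if it is assisted and no third particle lies within distance 1 of the bond. Let $\mathcal J(X)$ be the part of the hopping operator, with positive sign, that generates irregular jumps on bonds meeting $X$. The mover in an irregular assisted jump is defective. Bounding the assisted part by its row sums gives

$$
\mathcal J(X)\le C(Q+\varepsilon N)(X'), \tag{9}
$$

where $X'$ is $X$ enlarged by 1.

Two particles are *faithful* on a time interval if they stay close and every jump involving either has these two as its participants. A close pair stays faithful until it takes part in an irregular jump.

A faithful segment interacts with other particles only through the repulsive potential. Without that factor, its weight from $p$ to $q$ in time $s$ is $e^{2\varepsilon s}\phi(p)/\phi(q)$ times the law of a Markov chain. The chain has rates $T\phi(p')/\phi(p)$ for moves between $(x,x)$ and $(x,y)$ or $(y,x)$. Indeed, the total rates are $12T\lambda=U+2\delta$ and $2T/\lambda=V+2\delta$.

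This chain is reversible, and its midpoint is a martingale. It satisfies the standard heat kernel bounds for periodic graphs [15]:

$$
g_s(p,q)\le C(1+s)^{-3/2}\exp\Big(-\frac{c|p-q|^2}{1+s+|p-q|}\Big). \tag{10}
$$

Moreover, if it is killed outside a box with sides comparable to $R$, its kernel at time $\eta R^2/2$ is at least $c(a,\eta)R^{-3}$ between points at distance at least $aR$ from the boundary.

#### 2. Two moment bounds

Let $W(s)$ be self-adjoint and piecewise constant, with $W(s)\le W_0(s)+c(s)$ for admissible $W_0(s)$ and scalar $c(s)$. For $\|O\|\le1$,

$$
Z^{-1}\Big|\operatorname{Tr}O\,\mathcal Te^{-\int(H-W(s))ds}\Big|\le\exp\int\Big(c(s)+\langle W_0(s)\rangle_{H-W_0(s)}\Big)ds. \tag{11}
$$

To see this, apply Hölder's inequality for traces with exponents $\beta/\Delta s$. Then use monotonicity of the trace exponential and convexity of $\ln Z$. Lemma 2 estimates the right side.

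Partition the torus into a product grid of *blocks* with sides between $2R$ and $4R$. Distances between blocks are sup-distances on this grid. Let $b^+$ and $b^*$ be the unions of the blocks within distance 2 and 8 of $b$. A set of blocks is *sparse* if its mutual distances exceed 20. Put $\tau=\eta R^2$, with $\eta$ small enough that $\varepsilon\tau\le1$.

**Lemma 3.** Let $\mathcal S$ be sparse. For $b\in\mathcal S$, let $Y_b$ be a nonnegative weighted sum or integral over faithful segments in $b^+$ with end times in $[-3\tau,3\tau]$. The weights may depend on the remaining configuration, but not on the segments chosen for other blocks.

Suppose that integrating out a segment, with the remainder and both end positions fixed, gives a density at most $\kappa R^{-3}\tau^{-2}$ in its two end times. Then

$$
\mathbb E\prod_{b\in\mathcal S}Y_b\le(C\kappa M)^{|\mathcal S|}. \tag{12}
$$

*Proof.* Deleting a segment leaves two lines ending at $(s,p)$ and two starting at $(\sigma,q)$. Summed over labels, these are the configurations of the trace with insertions $A_p(s)$ and $A_q^\dagger(\sigma)$, because $A_p\psi=\sqrt{N(N-1)}\,\psi(p,\cdot)$.

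With $A_b=\sum_{p\subset b^+}A_p$, the expectation is thus at most

$$
(\kappa R^{-3}\tau^{-2})^{|\mathcal S|}\,Z^{-1}\int\operatorname{Tr}\mathcal T\Big[e^{-\int H}\prod_bA_b^\dagger(\sigma_b)A_b(s_b)\Big]\prod_b ds_b\,d\sigma_b .
$$

The integral, multiplied by $j^{2|\mathcal S|}$, is one term in the positive expansion with source $W=j\sum_b(A_b+A_b^\dagger)$ on $[-3\tau,3\tau]$. Choose $j^{-2}=\tau^2R^3M$. Since $A_b^\dagger A_b\le CR^3P(b^+)$,

$$
j(A_b+A_b^\dagger)\le\frac1\tau+\frac{C}{\tau M}(N+Q)(b^+).
$$

The last term is admissible. By (6) and (11), the normalized trace with the source is at most $e^{C|\mathcal S|}$. ∎

### C. Movable pairs

#### 1. Good blocks

Independently of the world lines, *tag* each unordered pair of labels with probability $m/M$. Give each tagged pair independent uniform times $s_0\in[-3\tau,-2\tau]$ and $s_1\in[2\tau,3\tau]$. Its *home* is $b$ if both particles lie in $b$ at time $s_0$.

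A tagged pair with home $b$ is *active* if it is faithful on $[-\tau,\tau]$ and its path there meets three conditions:

- It stays in $b^+$.
- It jumps at least once.
- During the first and last $\sqrt R$ units of time, it stays within $\sqrt R$ of the corresponding endpoint.

The jump condition makes active pairs disjoint. Replacing an active path by another allowed path with the same endpoints does not change the list of active pairs.

Let $\mathcal F$ contain that list and all data except the active paths on $(-\tau,\tau)$. The conditional law is

$$
\mathbb P_{\mathcal F}(d\omega)\propto\prod_i\nu_i(d\omega_i)\prod_{i<j}w_{ij}(\omega_i,\omega_j). \tag{13}
$$

Here $w_{ij}\le1$ is the Boltzmann factor of the repulsion between two active pairs. It equals 1 if their homes are more than 5 apart. To obtain $\nu_i$, restrict the chain law to allowed paths with the given endpoints, multiply by $e^{-\int\mathcal V}$, and divide by the total mass $q_i$. The potential $\mathcal V\ge0$ comes from the particles outside active pairs.

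An active pair is *usable* if $q_i\ge c_2R^{-3}$ and, at both times $\pm\tau$, it is more than $3\sqrt R$ from every other active pair. A block $b$ is *good* if:

- **(G1)** It is home to at least $c_0m/40$ usable pairs.
- **(G2)** At most $m^2$ active pairs have homes within distance 5.
- **(G3)** The particles outside active pairs spend total time at most $C_1\tau M$ in $b^*$ during $[-\tau,\tau]$.

These properties are determined by $\mathcal F$. The constant $C_1$ is fixed in the next proof.

**Lemma 4.** Given $\varrho>0$, one can choose $\eta,c_2$ so that, for all large $m$ and then small $\varepsilon$, every set $\mathcal S$ of blocks satisfies

$$
\mathbb P(\text{all blocks of }\mathcal S\text{ are bad})\le\varrho^{|\mathcal S|}. \tag{14}
$$

*Proof.* We give six conditions that together imply goodness. Every $\mathcal S$ contains a sparse subset of proportional size, and a sixth of its blocks share the same first failed condition. It therefore suffices to bound each first failure on sparse sets by $\varrho_1^{|\mathcal S|}$, with $\varrho_1$ arbitrarily small.

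*(i) Enough particles.* For a fixed $R$-cube $B_b$ in the interior of $b$, require

$$
\tau^{-1}\int_{-3\tau}^{-2\tau}N(B_b)\,ds\ge c_0M/2.
$$

Apply (11) with $W=-\frac\varepsilon2\sum_bN(B_b)$ on this interval. The probability of joint failure is at most $e^{-c\varepsilon\tau M|\mathcal S|}$, and $\varepsilon\tau M\to\infty$.

*(ii) Few defects.* Let $I_b$ count irregular jumps on bonds meeting $b^*$ during $[-3\tau,3\tau]$. Require

$$
I_b+\int_{-3\tau}^{3\tau}(\varepsilon N+Q)(b^*)\,ds\le C_1\varepsilon\tau M.
$$

Use $W=u\sum_b(\mathcal J+\varepsilon N+Q)(b^*)$ with $u$ a small constant. This multiplies the weight of each counted jump by $1+u$. Equations (6), (9) and (11) give the same bound as in (i), for a constant $C_1$ independent of $\eta$.

*(iii) Few escapes.* Count the pairs that lie in $b$ at time $s$ and leave $b^+$ before time $3\tau$ while still faithful. Require that the average of this count over $s\in[-3\tau,-2\tau]$ be at most $c_0M/16$.

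Before escaping, the midpoint makes a first passage to every half-integer displacement in $[R,2R]$ in some coordinate direction. Let $Y_b$ count these passages with weight $1/2R$, averaged over $s$. It dominates the escape count.

To estimate the density of a passage at a given time and position, run the chain backward from just before the passage. It must get a distance $R/2$ from the level without returning. By gambler's ruin, this has probability at most $C/R$. It must then reach a prescribed point at distance at least $R/3$ within time $6\tau$. By (10), this has probability at most $CR^{-3}e^{-c/\eta}$.

Lemma 3 thus applies with $\kappa=Ce^{-c/\eta}$. Markov's inequality gives the required bound for small $\eta$.

*(iv) Enough candidates.* A *candidate* is a tagged pair with home $b$ that is faithful and stays in $b^+$ on $[s_0,s_1]$. Require at least $c_0m/20$ candidates.

Under (i) and (ii), the time-averaged number of isolated pairs in $b$ is at least $c_0M/4-o(M)$. Irregular jumps spoil at most $2I_b$ of them, and $2I_b\le c_0M/16$ for small $\eta$. By (iii), at least $c_0M/10$ remain on average.

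Given the world lines, the expected number of candidates is therefore at least $c_0m/10$. Independence of the tags gives the Chernoff bound $e^{-cm|\mathcal S|}$.

*(v) No crowding.* Require (G2). By (ii), at most $CM$ pairs stay close and inside $b^*$ throughout $[-\tau,\tau]$. The Chernoff bound for their tags is $e^{(Cm-m^2)|\mathcal S|}$.

*(vi) Few unusable candidates.* Require that at most $c_0m/40$ candidates fail to be usable. Let $Y_b$ count these failures on the event (G2), and integrate out one candidate on $[s_0,s_1]$. The other active pairs and $\mathcal V$ do not depend on its path. Its tag supplies the factor $(m/M)\tau^{-2}$. There are three kinds of failure.

- The path does not jump, or moves too far near $\pm\tau$. This has probability $o(1)$, by the positive jump rates and Doob's inequality. The final leg $[\tau,s_1]$ contributes at most $C\tau^{-3/2}$.
- An endpoint lies near one of at most $m^2$ other active pairs. By (10), this contributes at most $Cm^2R^{3/2}\tau^{-3}=o(R^{-3})$.
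- The mass $q_i$ is below $c_2R^{-3}$. The full potential is at least $\mathcal V$, so the middle leg has weight below $c_2R^{-3}$. Summing the two outer legs costs a constant.

Lemma 3 gives $\mathbb E\prod_bY_b\le(Cc_2m)^{|\mathcal S|}$. Markov's inequality bounds joint failure by $(Cc_2/c_0)^{|\mathcal S|}$. So $c_2$ can be chosen independently of $m$. ∎

#### 2. Conditional law of a usable pair

Write $\nu_i(z)$ for the probability that both particles of pair $i$ sit at $z$ at time 0.

**Lemma 5.** Let $i$ be usable, with good home $b$.

(a) There is a set $G(i)$, covering at least $3/4$ of each block within distance 1 of $b$, on which $\nu_i(z)\ge c(\eta,c_2)R^{-3}$.

(b) Fix arbitrary allowed paths for the other active pairs. If $\omega_i$ has a law bounded by a constant multiple of $\nu_i$, then $\mathbb E\prod_{j\ne i}w_{ij}\ge1-o(1)$.

*Proof.* (a) Constants may depend on $\eta,c_2$. Split the path at times $-\tau/2,0,\tau/2$. Let $f_-(p)$ and $f_+(p)$ be the weights of the first and last pieces, as functions of their inner endpoints. By (10),

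$$
f_\pm\le CR^{-3},\qquad\|f_\pm\|_1\le C,\qquad q_i\le CR^{-3}\|f_-\|_1\|f_+\|_1.
$$

Usability gives $\|f_\pm\|_1\ge c$.

Consider a middle piece between $p$ and $(z,z)$. Its unnormalized expectation of $\int\mathcal V$, summed over both endpoints, is at most $C\int\sum_p\mathcal V(s,p)\,ds$. By (G3), this is at most $C\tau M\le CR^3$.

Combine this with the lower bound on the killed kernel and Markov's inequality. For any $a>0$ and all but $aR^6$ choices of $(p,z)$, the killed kernel is at least $c(a)R^{-3}$ and the bridge mean of $\int\mathcal V$ is at most $C(a)$. The exceptions include the boundary layer of $b^+$ and $p=(z,z)$. By Jensen's inequality, the remaining pieces have weight at least $c(a)R^{-3}$.

For all but $\sqrt aR^3$ sites $z$, at most $\sqrt aR^3$ positions $p$ are exceptional. These carry $f_\pm$-mass at most $C\sqrt a$. For small $a$, both halves through such a $z$ therefore have weight at least $cR^{-3}$. Divide their product by $q_i\le CR^{-3}$.

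(b) During the first and last $\sqrt R$ units of time, the pairs cannot interact. At other times, usability and (10) bound the probability of any position by $C(\tau-|s|)^{-3/2}$. The expected time-integrated repulsion from one fixed path is thus $O(R^{-1/4})$. At most $m^2$ paths matter, and $e^{-x}\ge1-x$. ∎

#### 3. Routes through good blocks

Let $L'$ be the side of the block torus. For two paths of blocks, let $n_*$ count the blocks of either path within distance 6 of the other path.

**Lemma 6.** There are absolute constants $\varrho,\vartheta>0$ with the following property. Assume (14), with $L'$ large, and let $b\ne b'$ be at distance at most $L'/100$. On an event $\mathcal G\in\mathcal F$ of probability at least $3/4$, there is a random self-avoiding nearest-neighbor route of good blocks from $b$ to $b'$. Two conditionally independent routes satisfy

$$
\mathbb E\,1_{\mathcal G}\,e^{\vartheta n_*}\le2. \tag{15}
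$$

*Proof.* Theorem 1.1 of [11] gives a nearest-neighbor process on $\mathbb Z$ whose conditional probability of being at any given point $j$ steps later is at most $Cj^{-3/4}$. Two independent copies give $S_k\in\mathbb Z^2$, with $S_0=0$ and the bound $Cj^{-3/2}$.

By symmetry, write $b'-b=(n,y)$ with $|y|_\infty\le n$. Define the skeleton

$$
r_k=b+\big(k,\lfloor ky/n\rfloor+S_{\min(k,n-k)}\big),
$$

and interpolate it by a nearest-neighbor path.

Connect bad blocks at sup-distance 1 into clusters. Let $\mathcal G$ be the event that all clusters have diameter below $L'/100$, and that none contains or surrounds $b$ or $b'$. Counting connected sets in (14) gives $\mathbb P(\mathcal G)\ge3/4$.

The exterior sup-distance boundary of such a cluster is nearest-neighbor connected [16, Theorem 4], and it consists of good blocks. Detour along it around each cluster met, and erase loops.

Now group bad blocks into components linked at distance at most 8. Apart from close encounters of the two skeletons, $n_*$ is at most $C$ times the total size of the components within distance 9 of both. By (14), the corresponding exponential moment is at most $\exp\sum_X(e^{C\vartheta}\varrho)^{|X|}$. The sum runs over linked sets $X$ near both skeletons. Counting these sets gives, for small $\varrho$,

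$$
\mathbb E\,1_{\mathcal G}e^{\vartheta n_*}\le\mathbb E\exp\Big(C(\vartheta+\sqrt\varrho)\sum_{k,k'}e^{-|r_k-r'_{k'}|}\Big).
$$

Fix $r'$. The function $z\mapsto\sum_{k'}e^{-|z-r'_{k'}|}$ has bounded sum on each transverse plane. On the first half of $r$, the conditional expectation of the remaining sum is therefore at most $C\sum_jj^{-3/2}\le C$.

Ordering the indices bounds the $q$th moment of this half by $q!\,C^q$. The same holds for the second half, read backward. Cauchy-Schwarz gives (15) for small $\vartheta,\varrho$. ∎

## IV. Results

**Theorem.** Let $U>12T>0$. There is $\delta_0>0$ such that, for every $\delta\in(0,\delta_0)$, there are $\varepsilon_0,c,C>0$ with the following property. For $0<\varepsilon<\varepsilon_0$, parameters satisfying (2), and all $L\ge L_0(\varepsilon)$:

$$
c\varepsilon\le\langle n_x\rangle\le C\varepsilon, \tag{16}
$$

$$
0\le\langle a_x^\dagger a_y\rangle\le Ce^{-c|x-y|}\qquad\text{for }|x-y|\ge C\varepsilon^{-1/2}, \tag{17}
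$$

$$
\frac1{L^6}\sum_{x,y}\langle a_x^{\dagger2}a_y^2\rangle\ge c\varepsilon. \tag{18}
$$

Thus the one-particle density matrix has bounded eigenvalues as $L\to\infty$. The two-particle density matrix has an eigenvalue at least a constant times $\langle N\rangle$, with the constant independent of the density. The bounds are uniform as $\beta\to\infty$.

Equation (16) follows from Lemma 2 and translation invariance. We prove the other two statements in turn.

### A. Absence of single-particle condensation

Write $a_x=E_x\sqrt{n_x}$, where $E_x$ is the normalized lowering operator. The Gibbs kernel is nonnegative, so Cauchy-Schwarz and (6) give, for $x\ne y$,

$$
0\le\langle a_x^\dagger a_y\rangle\le\langle E_x^\dagger E_y\rangle^{1/2}\langle n_xE_x^\dagger E_yn_y\rangle^{1/2}\le C\langle E_x^\dagger E_y\rangle^{1/2}.
$$

Expand the last expectation in world lines, with the two insertions at time 0. At each time, divide the particles into connected components of the closeness relation.

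Regular jumps affect only components of size two. Form a graph whose vertices are the irregular jumps and the insertions, and whose edges are the lifetimes of components of odd size. Particle conservation gives even degree at each jump and odd degree at each insertion. Hence a chain of odd components joins $(x,0)$ to $(y,0)$.

Define the *action* of a space-time region as its number of irregular jumps plus its integral of $Q$. Consider a particle in an odd component. If it is alone, it remains so until an irregular jump or an insertion occurs nearby. Otherwise it belongs to a connected triple, none of whose members can take part in a regular jump. In both cases, the space-time box of radius 4 around it has action at least 1 or contains an insertion.

Divide space-time into cells, each a block times an interval of length between $R$ and $2R$. The chain of odd components yields a self-avoiding path of $n\ge|x-y|/CR$ cells, with steps of sup-distance 1.

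If $|x-y|\ge CR$, the chain crosses a distance at least $R$ in the neighborhood of each of these cells. The union $\mathcal U$ of the neighborhoods therefore has action at least $cRn$.

Apply (11) with $O=E_x^\dagger E_y$ and $W=u(\mathcal J+Q)$ on $\mathcal U$, for a small constant $u$. By (6) and (9), the configurations with this much action have normalized weight at most $e^{-cRn+C\varepsilon MRn}$. There are at most $80^n$ paths of cells, and $\varepsilon M\to0$. Summing over $n$ proves (17).

### B. Pair condensation

Let $\mathsf K(\alpha,Y)\ge0$ be the kernel of $e^{-\beta H/2}$ in the occupation basis. The occupations at times $0$ and $\beta/2$ have joint law $\pi=\mathsf K^2/Z$. With $c_x(\gamma)=(\gamma_x+1)(\gamma_x+2)$, and $e_x$ the configuration of one particle at $x$,

$$
\langle a_x^{\dagger2}a_y^2\rangle=\sum_{\gamma,Y}\sqrt{c_x(\gamma)\,\pi(\gamma+2e_x,Y)\;c_y(\gamma)\,\pi(\gamma+2e_y,Y)}. \tag{19}
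$$

We construct two configurations that differ, at these two times, only in the position of one pair.

*The coupling.* Take $b,b'$ as in Lemma 6. On $\mathcal G$, draw a route $b_0=b,\dots,b_n=b'$. For $1\le k\le n$, choose uniformly a usable pair $i_k$ with home $b_k$. Call these choices a *chain* $\mathsf c$, and let $I=\{i_1,\dots,i_n\}$.

Set $G_k=b_k\cap G(i_k)\cap G(i_{k+1})$, omitting undefined sets at the ends. By Lemma 5, $|G_k|\ge|b_k|/2$. For $0\le k\le n$, *unit* $k$ consists of:

- a uniform site $z_k\in G_k$;
- if $k<n$, a path of $i_{k+1}$ drawn from $\nu_{i_{k+1}}(\cdot\,|z_k)$, used in configuration $\omega^0$;
- if $k>0$, a path of $i_k$ drawn from $\nu_{i_k}(\cdot\,|z_k)$, used in configuration $\omega^1$.

Each such path has a density $f_i\le C_2$ with respect to $\nu_i$. The constant $C_2$ depends on $\eta,c_2$ but not on $m$.

The two configurations share all other paths, drawn from their marginal under (13). Let $w_I$ be the product of the factors $w_{ij}$ involving a pair in $I$. Given the shared paths, weight the independent units by $w_I(\omega^0)w_I(\omega^1)$ and divide by the normalizer $\mathcal N_{\mathsf c}$.

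Averaging over $\mathcal F$ and the chain gives a measure $\Lambda$ of mass at least $3/4$. The time-zero occupations of $\omega^0$ and $\omega^1$ are $\gamma+2e_{z_0}$ and $\gamma+2e_{z_n}$, with the same $\gamma$. Their occupations at time $\beta/2$ agree.

*The second moment.* For a fixed chain, the density of $(\omega^0,z_n)$ relative to $\mathbb P_{\mathcal F}\otimes\mathrm{Unif}(b')$ is

$$
F_{\mathsf c}=\frac{Z_I}{\mathcal N_{\mathsf c}}\,f(z_n)\,\overline w\prod_{i\in I}f_i(\omega_i).
$$

Here $Z_I=\int w_I\prod_{i\in I}d\nu_i$, the factor $f\le2$ is the density of $z_n$, and $\overline w$ is the mean of $w_I(\omega^1)$ given the sites $z_k$.

Take two chains $\mathsf c,\mathsf c'$ and fix all paths outside $J=I\cup I'$. Call unit $k$ *far* if $b_k$ is more than 6 from the other route. There are $n_*$ other units in the two chains.

Use the subscript $\mathrm f$ for quantities in which only far units, or their $\omega^0$ paths, are kept. Far units do not interact with the other chain, so these quantities do not depend on its paths. Dropping repulsive factors gives

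$$
Z_I\le Z_{\mathrm f},\qquad\overline w\le\overline w_{\mathrm f},\qquad w_J\le w_{\mathrm f}w'_{\mathrm f}.
$$

Now add the omitted units or pairs one at a time. Lemma 5(b), which is uniform in all other paths, gives some $\varepsilon'=o(1)$ with

$$
\mathcal N_{\mathsf c}\ge(1-\varepsilon')^{n_*}\mathcal N_{\mathrm f},\qquad Z_J\ge(1-\varepsilon')^{n_*}Z_{\mathrm f}Z'_{\mathrm f}.
$$

The same bounds hold for $\mathsf c'$.

Insert them into $Z_J^{-1}\int F_{\mathsf c}F_{\mathsf c'}\,w_J\prod_{i\in J}d\nu_i$, and average over $z_n$. The factors $Z_{\mathrm f}Z'_{\mathrm f}$ cancel. The integrals over the far paths equal $\mathcal N_{\mathrm f}$ and $\mathcal N'_{\mathrm f}$, and these cancel too. Each remaining pair contributes 1, or at most $C_2$ if it belongs to both chains. Thus

$$
\mathbb E_{\mathcal F}F_{\mathsf c}F_{\mathsf c'}\le2(1-\varepsilon')^{-3n_*}C_2^{|I\cap I'|}. \tag{20}
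$$

In each common block, the chains choose the same pair with probability at most $40/c_0m$, independently between blocks. The last factor in (20) therefore averages to at most $(1+40C_2/c_0m)^{n_*}$.

Choose $m$ large and then $\varepsilon$ small, so that the average of (20) is at most $2e^{\vartheta n_*}$. Let $F$ be the $\Lambda$-density of $(\omega^0,z_n)$ relative to $\mathbb P\otimes\mathrm{Unif}(b')$. By (15), $\mathbb EF^2\le4$. Symmetrically, the density $F'$ of $(\omega^1,z_0)$ satisfies $\mathbb EF'^2\le4$.

*The overlap.* Restrict $\Lambda$ to $\{F\le32,\ F'\le32\}$. This removes mass at most $1/4$, leaving at least $1/2$. Let $\Lambda_0(x,y,\gamma,Y)$ be the resulting joint measure of $z_0$, $z_n$, $\gamma$ and the occupation at time $\beta/2$.

In $\omega^0$, a tagged pair sits at $x$ at time 0. There are $c_x(\gamma)/2$ pairs at that site, and under $\mathbb P$ the tags are independent of the world lines. Hence

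$$
\Lambda_0(x,y,\gamma,Y)\le\frac{16m}{R^3M}\,c_x(\gamma)\,\pi(\gamma+2e_x,Y).
$$

Using $\omega^1$ gives the same bound with $y$ in place of $x$. Take the geometric mean, sum, and apply (19):

$$
\sum_{x\in b,\,y\in b'}\langle a_x^{\dagger2}a_y^2\rangle\ge\frac{R^3M}{32m}=\frac{\varepsilon R^6}{32m}.
$$

This holds for at least $c(L/R)^6$ pairs of blocks, and all other terms are nonnegative. Since $m$ does not depend on $\varepsilon$, (18) follows. ∎

### C. Role of the nearest-neighbor repulsion

At $t=V=0$, the binding energy satisfies $2\delta(U+2\delta)=24T^2$. An isolated pair therefore has energy at least $-12T^2/U$ per particle. Compare the product state with site vector

$$
\sqrt{\tfrac12-s^2}\,|0\rangle+\sqrt{\tfrac12}\,|1\rangle+s|2\rangle .
$$

It has $\langle a^{\dagger2}a\rangle=s$ and $\langle a\rangle\ge\frac12-O(s^2)$. Its energy per site, without the $\mu$ term, is at most $Us^2-6Ts(1-O(s^2))$.

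Taking $s=3T/U$ gives at most $-(18T^2/U)(1-O(T/U))$ per particle. For small $T/U$, this dense state has negative grand-canonical energy before $\mu$ reaches the pair threshold. Some additional repulsion is therefore needed for the dilute mechanism established here. The amount used in (2) satisfies $V/U<24(T/U)^2$.

## V. Summary

The extended BH model with DIT has a phase with pair off-diagonal long-range order and exponentially decaying single-particle correlations. It occurs on the homogeneous cubic lattice, at positive temperature and in the thermodynamic limit. Both potentials are repulsive, so DIT alone binds the pairs. This establishes, for a microscopic Hamiltonian and without approximation, the kind of pair-only phase proposed in [1].

The theorem requires $V$ near $24T^2/U$, low density and weak ordinary hopping. It does not establish the $V=0$ phase diagram of [1], the phase in which both order parameters are nonzero, or the specific-heat singularities. Whether a pair-only phase exists at $V=0$ and higher filling remains open.
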